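\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\hQ}{\widehat{\mathcal{Q}}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hxi}{\widehat{\xi}}

\title[Limits of multiple harmonic $q$-sums]
{A short proof of the Takeyama--Tasaka limit theorem for multiple harmonic $q$-sums}
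\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The refined Kaneko--Zagier conjecture compares generalized finite multiple zeta values with generalized symmetric ones.
Takeyama and Tasaka realized the two families as an algebraic and an analytic limit of the same multiple harmonic $q$-sums.
We give a short proof of their theorem, including its star and conjugate versions.
The generating series of the $q$-sums is a finite ordered product, and we approximate it factor by factor.
The only facts on multiple zeta values that we use are those needed to define the stuffle regularization.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Kaneko and Zagier \cite{KZ} conjectured that finite multiple zeta values and symmetric multiple zeta values satisfy the same relations.
A refinement, formulated in \cite{Jarossay,Rosen19,OSY}, predicts the same for their lifts, the $\hA$-multiple zeta values $\zeta_{\hA}(\kk)$ and the $\hS$-multiple zeta values $\zeta_{\hS}(\kk)$.

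In \cite{BTT18}, Bachmann, Takeyama and Tasaka recovered both sides of the original conjecture from the multiple harmonic $q$-sums $H_{m-1}(\kk;q)$ at $q=e^{2\pi i/m}$.
Takeyama and Tasaka \cite{TT} lifted this to the refined setting.
They constructed elements $\zeta_{\hQ}(\kk)$ and algebra maps $\phi_{\hA},\phi_{\hS}$ such that
\begin{equation}\label{eq:main}
\phi_{\hA}\big(\zeta_{\hQ}(\kk)\big)=\zeta_{\hA}(\kk)
\quad\mbox{and}\quad
\phi_{\hS}\big(\zeta_{\hQ}(\kk)\big)=\hxi(\kk)\equiv\zeta_{\hS}(\kk)\mod \pi i,
\end{equation}
with an explicit power series $\hxi(\kk)$ in $t$.
The definitions and the full statements (Theorems \ref{thm:A} and \ref{thm:S}) are recalled in \S\ref{sec:statement}.
The first equality is formal.
The second asks for the limit of $H_{m-1}(\kk;q_m(t))$ as $m\to\infty$, where $q_m(t)$ is the solution of $(1-q^m)/(1-q)=t$ near $e^{2\pi i/m}$.

The proof in \cite[Appendix A]{TT} computes each Taylor coefficient in $t$ by a residue formula and expansions in Stirling numbers.
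It then cuts the resulting sums at $m/2$ and applies the asymptotic formulas of \cite{BTT18}.
Finally it removes the powers of $\log m$ by comparing the stuffle and shuffle regularizations, following Hirose \cite{Hirose} and Jarossay \cite{Jarossay}.
Shorter arguments are available for this last step (see \cite[\S2.3.1]{BTT18} for $t=0$ and \cite[\S2.2]{HK} in general), but we know of no earlier replacement for the first two.
The treatments of the case $t=0$ in \cite{Tasaka21} and \cite[\S3.3.1]{Bachmann} follow \cite{BTT18}, and Ishida's extension to another model \cite{Ishida} is deduced from \eqref{eq:main}.

In \S\ref{sec:proof} we give a proof which treats all powers of $t$ at once and does not rely on the case $t=0$.
The series $\sum_{\kk}H_{m-1}(\kk;q_m(t))Y_{\kk}$ in non-commuting variables $Y_1,Y_2,\ldots$ is a product of $m-1$ factors.
We cut it into three parts, at $N$ and $m-N$, where $N=\lfloor\sqrt m\rfloor$.
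In the two outer parts $q$ can be eliminated.
In the middle part only $Y_1$ matters, so the factors can be replaced by commuting ones.
This gives
\[
\sum_{\kk}H_{m-1}(\kk;q_m(t))Y_{\kk}=\sigma(P_N)\,e^{c_mY_1}P_N+o(1),\qquad c_m\longrightarrow-\pi i,
\]
where $P_N$ is the generating series of the ordinary multiple harmonic sums and $\sigma$ is an anti-homomorphism with $\sigma(Y_1)=-Y_1$.
The divergent parts of $\sigma(P_N)$ and $P_N$ are mutually inverse exponentials in $Y_1$, and \eqref{eq:main} follows.

Several ingredients come from earlier work.
The product formula for $P_N$, and its renormalization by an exponential in $Y_1$, are used by Costermans and Hoang Ngoc Minh \cite{CM}.
The coefficients of $\sigma(P_N)P_N$ are the $\ast$-truncated $\hS$-multiple zeta values of Ono, Seki and Yamamoto \cite{OSY}, and Proposition \ref{prop:reg} is a variant of their convergence theorem.
The cancellation in its proof is the one used in \cite{BTT18,HK}, and rests on a formula of Ihara, Kaneko and Zagier \cite{IKZ}.
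Products of the same three-part shape occur in \cite{Hirose,Jarossay} and in the theory of multitangent functions \cite{Bouillot}.
The pairing of $n$ with $m-n$ that evaluates $c_m$ is familiar from $q$-analogues of Wolstenholme's congruence \cite{ShiPan}.
Our contribution is the factorwise approximation with two cuts.
Apart from the facts on the stuffle product stated in \S\ref{subsec:reg}, everything we need is proved below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection*{Notation}
We follow the conventions of \cite{TT}.
An \emph{index} is a tuple $\kk=(k_1,\ldots,k_d)$ of positive integers, with weight $\wt(\kk)=k_1+\cdots+k_d$ and depth $\dep(\kk)=d\ge0$.
It is \emph{admissible} if it is empty or $k_1\ge2$.
All nested sums attached to the empty index equal $1$.
For $\bl\in\Z_{\ge0}^d$ and $0\le a\le d$, put
\begin{gather*}
\overline{\kk}=(k_d,\ldots,k_1),\qquad \kk_a=(k_1,\ldots,k_a),\qquad \kk^a=(k_{a+1},\ldots,k_d),\\
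\wt(\bl)=l_1+\cdots+l_d,\qquad b\binom{\kk}{\bl}=\prod_{j=1}^d\binom{k_j+l_j-1}{l_j}.
\end{gather*}
Tuples are added componentwise.
We write $\kk'\preceq\kk$ if $\kk'$ arises from $\kk$ by turning some commas (possibly none) into plus signs.
The letter $p$ denotes a prime, and $\zeta_m=e^{2\pi i/m}$.
Limits and complex conjugates of power series are taken coefficientwise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\hQ$-MZV and its two limits}\label{sec:statement}

This section recalls the objects in \eqref{eq:main} and states the results of Takeyama and Tasaka.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{MZV and regularization}\label{subsec:reg}
For an index $\kk$, let
\[
H_N(\kk)=\sum_{N\ge m_1>\cdots>m_d>0}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}},
\]
and let $H_N^\star(\kk)$ be the same sum over $N\ge m_1\ge\cdots\ge m_d>0$.
For admissible $\kk$, the limit $\zeta(\kk)=\lim_{N\to\infty}H_N(\kk)$ is the \emph{multiple zeta value} (MZV).
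The $\Q$-span of the MZVs is a subalgebra $\mathcal{Z}$ of $\R$.

Let $\mathfrak{H}^1$ be the $\Q$-vector space with basis the words $y_{\kk}=y_{k_1}\cdots y_{k_d}$, and let $\mathfrak{H}^0$ be the span of those with $\kk$ admissible.
Extend $H_N$ linearly to $\mathfrak{H}^1$ and $\zeta$ to $\mathfrak{H}^0$.
The \emph{stuffle product} $\ast$ has the empty word as its unit and satisfies
\begin{equation}\label{eq:stuffle}
y_ku\ast y_lv=y_k(u\ast y_lv)+y_l(y_ku\ast v)+y_{k+l}(u\ast v).
\end{equation}
We use the following standard facts (\cite{Hoffman}; see also \cite{IKZ}).
The product $\ast$ is commutative and associative, the map $H_N:(\mathfrak{H}^1,\ast)\to\Q$ is an algebra homomorphism, and each $w\in\mathfrak{H}^1$ is uniquely a finite sum
\begin{equation}\label{eq:poly}
w=\sum_{j\ge0}w_j\ast y_1^{\ast j}\qquad(w_j\in\mathfrak{H}^0).
\end{equation}
For $w=y_{\kk}$, the polynomial $\zeta^\ast(\kk;T)=\sum_j\zeta(w_j)T^j\in\mathcal{Z}[T]$ is the \emph{stuffle regularized MZV}.

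%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{$\hA$-MZV and $\hS$-MZV}
Let
\[
\hA=\varprojlim_n\Big(\prod_p\Z/p^n\Z\Big/\bigoplus_p\Z/p^n\Z\Big).
\]
For $\bullet\in\{\emptyset,\star\}$, the $\hA$-MZV is
$\zeta_{\hA}^\bullet(\kk)=\big((H_{p-1}^\bullet(\kk)\bmod p^n)_p\big)_n\in\hA$.
On the symmetric side, consider the element
\[
\xi(\kk;T_1,T_2)=\sum_{a=0}^{\dep(\kk)}(-1)^{\wt(\kk_a)}\sum_{\bl\in\Z_{\ge0}^a}t^{\wt(\bl)}\,b\binom{\kk_a}{\bl}
\zeta^\ast(\overline{\kk_a+\bl};T_1)\,\zeta^\ast(\kk^a;T_2)
\]
of $\mathcal{Z}[T_1,T_2][[t]]$.

\begin{definition}\label{def:xi}
For an index $\kk$, set
\[
\hxi(\kk)=\xi\Big(\kk;\frac{\pi i}{2},-\frac{\pi i}{2}\Big),\qquad
\zeta_{\hS}(\kk)=\xi(\kk;0,0)\bmod\pi i\mathcal{Z}[\pi i][[t]].
\]
The star versions are $\hxi^\star(\kk)=\sum_{\kk'\preceq\kk}\hxi(\kk')$ and $\zeta_{\hS}^\star(\kk)=\sum_{\kk'\preceq\kk}\zeta_{\hS}(\kk')$.
\end{definition}

In \cite{TT} the $\hS$-MZV is written with $\xi(\kk;T,T)$, which is independent of $T$ (see Remark \ref{rem:T}).

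%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Definition of $\hQ$-MZV}
Write $[n]=[n]_q=1+q+\cdots+q^{n-1}$.
The \emph{multiple harmonic $q$-sum} and its conjugate model are
\begin{align*}
H_N(\kk;q)&=\sum_{N\ge m_1>\cdots>m_d>0}\ \prod_{a=1}^d\frac{q^{(k_a-1)m_a}}{[m_a]^{k_a}},\\
\overline{H}_N(\kk;q)&=\sum_{N\ge m_1>\cdots>m_d>0}\ \prod_{a=1}^d\frac{q^{m_a}}{[m_a]^{k_a}}.
\end{align*}
Summing over $N\ge m_1\ge\cdots\ge m_d>0$ instead gives $H_N^\star(\kk;q)$ and $\overline{H}_N^\star(\kk;q)$.
With $\Z_{(p)}$ the localization of $\Z$ at $(p)$, put
\[
Z_{p,n}=\Z_{(p)}[q]\big/\big([p]^n\big),\qquad
\hQ=\varprojlim_n\Big(\prod_pZ_{p,n}\Big/\bigoplus_pZ_{p,n}\Big).
\]
If $0<j<p$ and $l>0$ satisfies $jl\equiv1\bmod p$, then $[j][l]_{q^j}=[jl]\equiv1\bmod[p]$.
As $[p]$ is nilpotent in $Z_{p,n}$, the element $[j]$ is a unit there.

\begin{definition}
For an index $\kk$ and $\bullet\in\{\emptyset,\star\}$, the $\hQ$-MZVs are
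\begin{align*}
\zeta_{\hQ}^\bullet(\kk)&=\big((H_{p-1}^\bullet(\kk;q)\bmod[p]^n)_p\big)_n,\\
\overline{\zeta}_{\hQ}^\bullet(\kk)&=\big((\overline{H}_{p-1}^\bullet(\kk;q)\bmod[p]^n)_p\big)_n.
\end{align*}
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{From $\hQ$-MZV to $\hA$-MZV}
Setting $q=1$ gives ring homomorphisms $Z_{p,n}\to\Z/p^n\Z$, and hence an algebra map $\phi_{\hA}:\hQ\to\hA$.

\begin{theorem}[{\cite[Theorem 4.3]{TT}}]\label{thm:A}
For every index $\kk$ and $\bullet\in\{\emptyset,\star\}$, the map $\phi_{\hA}$ sends both $\zeta_{\hQ}^\bullet(\kk)$ and $\overline{\zeta}_{\hQ}^\bullet(\kk)$ to $\zeta_{\hA}^\bullet(\kk)$.
\end{theorem}

\begin{proof}
As in \cite{TT}, it suffices to note that $q\mapsto1$ sends $q^s[j]^{-k}$ to $j^{-k}$ for $0<j<p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{From $\hQ$-MZV to $\hS$-MZV}
For $m\ge2$, the number $\zeta_m$ is a simple root of $[m]$.
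So the conditions
\[
q_m(0)=\zeta_m,\qquad [m]_{q_m(t)}=t
\]
determine a power series $q_m(t)\in\Q(\zeta_m)[[t]]$.
The substitution $q\mapsto q_p(t)$ is a ring homomorphism $Z_{p,n}\to\C[[t]]/(t^n)$.
Let $\hO$ be the subalgebra of those $f=\big((f_{p,n})_p\big)_n\in\hQ$ such that, whenever $0\le l<n$, the coefficient of $t^l$ in $f_{p,n}(q_p(t))$ has a limit $z_l$ as $p\to\infty$.
This limit does not depend on $n>l$, and one defines $\phi_{\hS}:\hO\to\C[[t]]$ by $\phi_{\hS}(f)=\sum_{l\ge0}z_lt^l$.

\begin{theorem}[{\cite[Theorem 4.4]{TT}}]\label{thm:S}
For every index $\kk$ and $\bullet\in\{\emptyset,\star\}$, the elements $\zeta_{\hQ}^\bullet(\kk)$ and $\overline{\zeta}_{\hQ}^\bullet(\kk)$ lie in $\hO$, and
\[
\phi_{\hS}\big(\zeta_{\hQ}^\bullet(\kk)\big)=\hxi^\bullet(\kk),\qquad
\phi_{\hS}\big(\overline{\zeta}_{\hQ}^\bullet(\kk)\big)=\overline{\hxi^\bullet(\kk)}.
\]
Both values lie in $\mathcal{Z}[\pi i][[t]]$ and reduce to $\zeta_{\hS}^\bullet(\kk)$ modulo $\pi i\mathcal{Z}[\pi i][[t]]$.
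\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:S}}\label{sec:proof}

From now on $q=q_m(t)$, so that $[m]=t$.
To treat both models together, fix integers $s_1,s_2,\ldots$ with $s_1\in\{0,1\}$, and put
\[
f_k(n)=\frac{q^{s_kn}}{[n]^k}\in\C[[t]]\qquad(k\ge1,\ 0<n<m).
\]
The choices $s_k=k-1$ and $s_k=1$ give the summands of $H$ and $\overline{H}$, respectively.
The main step is the limit formula
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\ \sum_{m>m_1>\cdots>m_d>0}\ \prod_{a=1}^df_{k_a}(m_a)=
\begin{cases}
\hxi(\kk)&(s_1=0),\\[3pt]
\overline{\hxi(\kk)}&(s_1=1).
\end{cases}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Generating series}
Let $Y_1,Y_2,\ldots$ be non-commuting variables that commute with $t$, and write $Y_{\kk}=Y_{k_1}\cdots Y_{k_d}$.
Give $t^lY_{\kk}$ the degree $l+\wt(\kk)$.
Fix $W\ge1$ and let $R$ be the quotient of $\C[t]\langle Y_1,Y_2,\ldots\rangle$ by the terms of degree greater than $W$.
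We regard power series in $t$ as central elements of $R$.
Since $W$ is arbitrary, it suffices to prove the generating series form of \eqref{eq:limit} in $R$.

The algebra $R$ is finite-dimensional, and the sum of the absolute values of the coefficients is a submultiplicative norm $\|\cdot\|$ on it.
Any product of $W+1$ elements without constant term (that is, without term of degree $0$) vanishes.
In particular, exponential, logarithmic and geometric series in such an element are finite sums.

For $x\in\C[[t]]$, put $E(x)=1+\sum_{k\ge1}x^kY_k$.
Then
\[
P_N:=E\Big(\frac1N\Big)\cdots E\Big(\frac12\Big)E(1)=\sum_{\kk}H_N(\kk)Y_{\kk}.
\]
Let $\sigma:R\to R$ be the $\C[t]$-linear anti-homomorphism given by
\[
\sigma(Y_j)=\sum_{\substack{k+l=j\\k\ge1,\ l\ge0}}(-1)^k\binom{k+l-1}{l}t^lY_k.
\]
It is well defined because it preserves degrees.
By the binomial series for $(t-n)^{-k}$,
\begin{equation}\label{eq:sigma}
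\sigma(Y_1)=-Y_1,\qquad \sigma\Big(E\Big(\frac1n\Big)\Big)=E\Big(\frac1{t-n}\Big)\quad(n\ge1).
\end{equation}
Put $\Psi(T)=\sum_{\kk}\zeta^\ast(\kk;T)Y_{\kk}$.
The word $Y_{\kk}$ occurs in $\sigma(Y_{\overline{\kk+\bl}})$ with coefficient $(-1)^{\wt(\kk)}t^{\wt(\bl)}b\binom{\kk}{\bl}$, and in the image of no other word.
Hence the definition of $\xi$ reads
\begin{equation}\label{eq:xi}
\sum_{\kk}\xi(\kk;T_1,T_2)Y_{\kk}=\sigma\big(\Psi(T_1)\big)\Psi(T_2).
\end{equation}

\begin{proposition}\label{prop:reg}
Suppose that $N\to\infty$ and that $c\in\C[[t]]$ tends to $c_\infty\in\C$.
Then
\[
\sigma(P_N)\,e^{cY_1}P_N\longrightarrow\sum_{\kk}\xi\Big(\kk;-\frac{c_\infty}{2},\frac{c_\infty}{2}\Big)Y_{\kk}.
\]
\end{proposition}

\begin{proof}
For $w$ as in \eqref{eq:poly}, put $Z_N^\ast(w)=\sum_jH_N(w_j)T^j$, and let $\Psi_N(T)=\sum_{\kk}Z_N^\ast(y_{\kk})Y_{\kk}$.
Since $H_N$ is a homomorphism, $P_N=\Psi_N(h)$ with $h=H_N(1)$.
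Since $w_j\in\mathfrak{H}^0$, the polynomials $\Psi_N(T)$, whose degrees in $T$ are bounded, converge to $\Psi(T)$.

Let $\partial$ be the linear map on $\mathfrak{H}^1$ with $\partial(y_1u)=u$ and $\partial(\mathfrak{H}^0)=0$.
It kills the last term of \eqref{eq:stuffle}, so it is a derivation for $\ast$.
Thus it acts on \eqref{eq:poly} as differentiation in $y_1$, and $\frac{d}{dT}Z_N^\ast(w)=Z_N^\ast(\partial w)$.
This says that $\Psi_N'(T)=Y_1\Psi_N(T)$, so $\Psi_N(T)=e^{TY_1}\Psi_N(0)$.
Using $\sigma(Y_1)=-Y_1$, we get
\begin{align*}
\sigma(P_N)\,e^{cY_1}P_N
&=\sigma\big(\Psi_N(0)\big)\,e^{-hY_1}e^{cY_1}e^{hY_1}\,\Psi_N(0)\\
&=\sigma\big(\Psi_N(-c/2)\big)\,\Psi_N(c/2).
\end{align*}
Now pass to the limit and apply \eqref{eq:xi}.
\end{proof}

\begin{remark}\label{rem:T}
The proof also gives $\Psi(T)=e^{TY_1}\Psi(0)$.
By \eqref{eq:xi}, this recovers the known fact that $\xi(\kk;T_1,T_2)$ depends only on $T_2-T_1$.
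\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Asymptotic formulas}
For $0<n<m$, write $\nu=\min(n,m-n)$.
All $O$-terms refer to the norm of $R$.
Their constants depend only on $W$ and $s_1,\ldots,s_W$, and not on $m$ or $n$.

\begin{lemma}\label{lem:q}
We have $m(1-q)\to-2\pi i$ as $m\to\infty$, and
\begin{gather}
q^{\pm n}=1+O\Big(\frac{\nu}{m}\Big),\qquad \frac1{[n]}=O\Big(\frac1\nu\Big)\qquad(0<n<m),\label{eq:size}\\
\frac1{[n]}=\frac1n+O\Big(\frac1m\Big),\quad \frac1{[m-n]}=\frac1{t-n}+O\Big(\frac1m\Big)\quad\Big(0<n\le\frac m2\Big).\label{eq:ends}
\end{gather}
\end{lemma}

\begin{proof}
Write $q=\zeta_me^{\varepsilon}$ with $\varepsilon\in t\,\C[[t]]$.
The equation $q^m=1-t(1-q)$ becomes
\[
\varepsilon=\frac1m\log\big(1-t(1-\zeta_me^{\varepsilon})\big).
\]
If $\varepsilon=O(m^{-2})$ modulo $t^j$, then $1-\zeta_me^{\varepsilon}=O(m^{-1})$ modulo $t^j$, and the equation gives $\varepsilon=O(m^{-2})$ modulo $t^{j+1}$.
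Starting from $j=1$, we obtain $\varepsilon=O(m^{-2})$ in $R$ after $W$ steps.
Therefore
\[
q^{\pm n}=\zeta_m^{\pm n}+O(n/m^2)\qquad(0<n<m).
\]
The case $n=1$ shows that $m(1-q)\to-2\pi i$.

The number $|1-\zeta_m^{\pm n}|=2\sin(\pi\nu/m)$ lies between $4\nu/m$ and $2\pi\nu/m$.
The upper bound gives the first estimate in \eqref{eq:size}.
The lower bound then shows that $u=(1-q^n)/(1-\zeta_m^n)$ is $O(1)$.
As $u$ has constant term $1$, its inverse $\sum_{j=0}^W(1-u)^j$ is also $O(1)$.
Hence $1/[n]=u^{-1}(1-q)/(1-\zeta_m^n)=O(1/\nu)$.

Finally, for $n\le m/2$, the first estimate in \eqref{eq:size} yields
\begin{align*}
[n]&=\sum_{j=0}^{n-1}q^j=n+O(n^2/m),\\
[m-n]&=t-\sum_{j=1}^{n}q^{m-j}=t-n+O(n^2/m).
\end{align*}
The inverses of $[n]$, $n$, $[m-n]$ and $t-n$ are all $O(1/n)$.
So \eqref{eq:ends} follows from $x^{-1}-y^{-1}=(y-x)/(xy)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of \eqref{eq:limit}}
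Put $F_n=1+\sum_{k\ge1}f_k(n)Y_k$.
The sums in \eqref{eq:limit} have the generating series $F_{m-1}\cdots F_2F_1$.
Let $m\ge5$ and $N=\lfloor\sqrt m\rfloor<m/2$.
We compare $F_n$ with
\[
G_n=
\begin{cases}
E(1/n)&(0<n\le N),\\[2pt]
\exp\big(f_1(n)Y_1\big)&(N<n<m-N),\\[2pt]
E\big(1/(t-\nu)\big)&(m-N\le n<m).
\end{cases}
\]
By \eqref{eq:size}, we have $f_k(n)=O(\nu^{-k})$ and $f_k(n)=[n]^{-k}+O(1/m)$ for $k\le W$.
The former gives $F_n-G_n=O(\nu^{-2})$ in the middle range.
The latter, together with \eqref{eq:ends}, gives $F_n-G_n=O(1/m)$ in the two outer ranges.
Thus
\[
\sum_{n=1}^{m-1}\|F_n-G_n\|=O\Big(\frac1N+\frac Nm\Big)=O(m^{-1/2}).
\]
The elements $F_n-1$ and $G_n-1$ are $O(1/\nu)$ and have no constant term.
Expanding a product of consecutive factors $F_n$, we see that its norm is at most
\[
\sum_{j=0}^W\Big(\sum_{n=1}^{m-1}\|F_n-1\|\Big)^j=O\big((\log m)^W\big),
\]
and likewise for the $G_n$.
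It follows that
\begin{equation}\label{eq:telescope}
\begin{aligned}
F_{m-1}\cdots F_1-G_{m-1}\cdots G_1
&=\sum_{n=1}^{m-1}F_{m-1}\cdots F_{n+1}(F_n-G_n)G_{n-1}\cdots G_1\\
&=O\big(m^{-1/2}(\log m)^{2W}\big).
\end{aligned}
\end{equation}

The middle factors $G_n$ commute with one another, so \eqref{eq:sigma} gives
\[
G_{m-1}\cdots G_1=\sigma(P_N)\,e^{c_mY_1}P_N,\qquad c_m=\sum_{N<n<m-N}f_1(n).
\]
To evaluate $c_m$, note that $f_1(n)=1/[n]-s_1(1-q)$ because $s_1\in\{0,1\}$.
The identity $t=[n]+[m-n]-(1-q)[n][m-n]$ therefore shows that
\[
f_1(n)+f_1(m-n)=(1-2s_1)(1-q)+\frac{t}{[n][m-n]}.
\]
The last term is $O(\nu^{-2})$.
Summing over $N<n<m-N$ and using Lemma \ref{lem:q}, we find
\[
c_m=(1-2s_1)\,\frac{m-2N-1}{2}\,(1-q)+O\Big(\frac1N\Big)\longrightarrow-(1-2s_1)\pi i.
\]
By \eqref{eq:telescope} and Proposition \ref{prop:reg}, the limit in \eqref{eq:limit} exists.
It equals $\xi(\kk;\frac{\pi i}{2},-\frac{\pi i}{2})=\hxi(\kk)$ if $s_1=0$, and $\xi(\kk;-\frac{\pi i}{2},\frac{\pi i}{2})$ if $s_1=1$.
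The second value is the conjugate of the first, since $\xi(\kk;T_1,T_2)$ has real coefficients.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Star versions and end of the proof}
For $s_k=k-1$ and for $s_k=1$, the relation $q^n+(1-q)[n]=1$ gives
\[
f_k(n)f_l(n)=f_{k+l}(n)\pm(1-q)f_{k+l-1}(n),
\]
with the sign $+$ and $-$, respectively.
Grouping equal summation variables in a star sum, we obtain
\[
H_{m-1}^\star(\kk;q)=\sum_{\kk'\preceq\kk}H_{m-1}(\kk';q)+(1-q)\sum_{\wt(\kk')<\wt(\kk)}a_{\kk'}(q)H_{m-1}(\kk';q)
\]
with polynomials $a_{\kk'}$ over $\Z$ that do not depend on $m$.
An identity of the same form holds for $\overline{H}$.
Since $q\to1$, the formula \eqref{eq:limit} now shows, for $\bullet\in\{\emptyset,\star\}$, that
\[
\lim_{m\to\infty}H_{m-1}^\bullet(\kk;q_m(t))=\hxi^\bullet(\kk),\qquad
\lim_{m\to\infty}\overline{H}_{m-1}^\bullet(\kk;q_m(t))=\overline{\hxi^\bullet(\kk)}.
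\]
Restricted to primes $m=p$, these limits say that $\zeta_{\hQ}^\bullet(\kk)$ and $\overline{\zeta}_{\hQ}^\bullet(\kk)$ lie in $\hO$ and have the stated images under $\phi_{\hS}$.
Lastly, $\xi(\kk;T_1,T_2)$ belongs to $\mathcal{Z}[T_1,T_2][[t]]$.
Hence $\xi(\kk;\pm\frac{\pi i}{2},\mp\frac{\pi i}{2})$ lies in $\mathcal{Z}[\pi i][[t]]$ and is congruent to $\xi(\kk;0,0)$ modulo $\pi i\mathcal{Z}[\pi i][[t]]$.
Summing over $\kk'\preceq\kk$ gives the same for the star versions.
This proves Theorem \ref{thm:S}.
\qed

\begin{remark}
The intermediate estimates in \cite[Appendix A]{TT} have error terms $O(m^{-1}(\log m)^J)$, which are smaller than the one in \eqref{eq:telescope}.
Theorem \ref{thm:S} involves no rate of convergence, and this is what allows the cuts at $N$ and $m-N$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
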